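# A short proof of the Joyce–Salur theorem on asymptotically cylindrical coassociative submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joyce and Salur proved that the deformations of an asymptotically cylindrical coassociative 4-fold with fixed limit form a smooth manifold, and they computed its dimension. We give a short proof that uses no Fredholm theory. An orthogonal projection in unweighted $L^2$ gives a change of variable that makes the coassociative equation linear. One identity from Stokes' theorem then gives both the exponential decay and the dimension.

## 1. Introduction

### The theorem

Let $(M,\varphi,g)$ be an asymptotically cylindrical $G_2$-manifold with rate $\alpha<0$. Outside a compact set, $M$ is identified with $X\times(R,\infty)$, where $(X,\omega,\Omega)$ is a compact Calabi–Yau 3-fold. There $\varphi-(\operatorname{Re}\Omega+\omega\wedge dt)$ is $O(e^{\alpha t})$ with all derivatives. Our sign conventions are those of [JS].

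A 4-fold $C\subset M$ is *coassociative* if $\varphi|_C=0$, and it is then oriented by $*\varphi$. Let $L\subset X$ be a compact, possibly disconnected, special Lagrangian 3-fold with phase $i$. We say that $C$ is *asymptotic to $L\times(R',\infty)$ with rate $\beta\in[\alpha,0)$* if, outside a compact subset, it equals
$$\{(\exp_x v(x,t),\,t): x\in L,\ t>R'\},$$
where $v(\cdot,t)$ is normal to $L$ and $|\nabla^kv|=O(e^{\beta t})$ for all $k\ge0$. Fix a connected coassociative $C$ of this kind.

Let $V$ be the image of $H^2_{\rm cs}(C,\mathbb R)$ in $H^2(C,\mathbb R)$. It carries the quadratic form $q([\psi])=\int_C\psi\wedge\psi$, where $\psi$ is closed and compactly supported. Let $V_+$ be a maximal positive definite subspace.

Orient $L$ so that $\mathrm{vol}_L\wedge dt$ orients $C$. Let $\lambda$ be the smallest positive eigenvalue of $*d$ on 1-forms on $L$.

**Theorem 1.** *Let $\beta\le\gamma<0$ and $\gamma>-\lambda$. The moduli space $\mathcal M_C^\gamma$ of coassociative submanifolds close to $C$, and asymptotic to $L\times(R',\infty)$ with rate $\gamma$, is a smooth manifold of dimension $\dim V_+$.*

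As in [JS, §4], closeness and the topology are defined by the weighted $C^1$ norm of normal vector fields; see (2) below. We also show that all weighted $C^k$ norms give the same topology.

### Previous work

McLean [Mc] proved the compact analogue. Theorem 1 for small $|\gamma|$ is due to Joyce and Salur [JS, Theorem 1.1]. Their proof assumes that $\max(\beta,-\lambda)<\gamma<0$, and also that the Laplacian on functions on $L$ has no eigenvalue in $(0,\gamma^2]$. It has four main steps:

1. Add an auxiliary 4-form to make the equation elliptic, compute the exceptional weights, and apply the Fredholm theorem of Lockhart and McOwen [LM].
2. Describe the cokernel, using the index change formula of [LM] for both $d+d^*$ and the Hodge Laplacian.
3. Describe the kernel, using Lockhart's version [Lk] of the theorem of Atiyah, Patodi and Singer on $L^2$ harmonic forms [APS].
4. Apply the implicit function theorem, prove regularity with a third-order operator, and compare two weights to pass between Sobolev and pointwise decay.

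I know of no simpler proof in the literature. The extension to moving boundary [Sa] and the special Lagrangian and asymptotically conical analogues [ST, Lo] use the same weighted Fredholm theory.

### What is new

We write the equation as $d(\zeta+N(\zeta))=0$, where $\zeta$ is a self-dual 2-form and the 2-form $N(\zeta)$ vanishes to second order. On any oriented Riemannian 4-manifold there is an explicit $L^2$-bounded operator $T$, from 2-forms to self-dual 2-forms, with $dT\eta=d\eta$. The equation therefore says that
$$G(\zeta)=\zeta+TN(\zeta)$$
is a closed self-dual form. A differential inequality in one variable shows that $T$ preserves exponential decay. So $G$ is a local diffeomorphism of a weighted space, and it is the required chart.

This removes steps 1 and 2. A short direct argument replaces step 3 and the theorem quoted there, and step 4 needs neither the third-order operator nor a second weight. The condition on the scalar Laplacian disappears, and $\gamma=\beta$ is allowed. Beyond elementary facts, we quote only interior Schauder estimates, the inverse function theorem, Poincaré duality, and Hodge theory on the compact manifold $L$.

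The ingredients have precedents. The formula for $T$ is the usual proof that $d\Omega^2_+=d\Omega^2$ on a compact 4-manifold; for related uses see [DS, Ko]. The map $G$ is modelled on the Kuranishi map. Lemma 3 is an abelian, inhomogeneous version of the Chern–Simons argument for the decay of instantons [Do, Chapter 4]. The spanning argument in Proposition 5 goes back to de Rham and Anderson; see [Ca, §1]. The tubular neighbourhood and the use of a primitive of $\varphi$ follow [JS], and the second-order operator in Lemma 7 appears in [KL]. No result of these papers is assumed.

## 2. Set-up

**Graphs.** Write $\Lambda^\pm=\Lambda^2_\pm T^*C$, and $\sigma=\sigma^++\sigma^-$ for the corresponding splitting of a 2-form. By linear algebra in $\mathbb R^7$, the map $w\mapsto(\iota_w\varphi)|_C$ identifies the normal bundle $\nu=TM|_C/TC$ with $\Lambda^+$ [Mc, §4].

Let $\nu_L$ be the normal bundle of $L$ in $X$. For small $w\in(\nu_L)_x$ and large $t$, the map
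$$(w,t)\longmapsto\bigl(\exp_x(v(x,t)+w),\,t\bigr)$$
is a tubular neighbourhood of the end of $C$. Its derivative along $w=0$ identifies $\nu_L$ with $\nu$ there. Extend this tubular neighbourhood over the remaining compact part of $C$. For example, use the normal exponential map of a metric on $M$ which, far out in this tube, is a connection metric on $\nu_L\times\mathbb R$.

We obtain an embedding $\Theta:D\to M$ of a disc bundle $D\subset\Lambda^+$ of constant radius. It is the identity on $C$ and induces the identity on $\nu$. (If $C$ is only immersed, $\Theta$ is a local diffeomorphism and nothing below changes.)

Translate $t$ so that this description of the end holds on $L\times[0,\infty)\subset C$, and put $t=0$ on the rest of $C$. Write $L_s=L\times\{s\}$. The metric of $C$ converges to $g_L+dt^2$ with all derivatives.

**Norms.** Cover $C$ by coordinate balls $B_i$, with slightly larger concentric balls $B_i'$. Use finitely many for the compact part, and the positive integer translates of finitely many for the end. Trivialize $\Lambda^+$ over them, using translation-invariant frames of $\nu_L$ on the end.

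In these charts the metric, its inverse, the form $\Theta^*\varphi$, and the inclusion and projection between $\Lambda^+$ and $\Lambda^2$ are bounded with all derivatives, uniformly in $i$. Constants $c$ will not depend on $i$ or on the forms being estimated.

Let $t_i$ be the value of $t$ at the centre of $B_i$. For $r=0,\frac12,1,\frac32,\dots$, let $C^r_\gamma$ be the Banach space with norm
$$\|u\|_r=\sup_i\,e^{-\gamma t_i}\|u\|_{C^r(B_i)}.$$
Here $C^{k+1/2}$ means the Hölder space $C^{k,1/2}$. Using $B_i'$ gives an equivalent norm. Put $C^\infty_\gamma=\bigcap_r C^r_\gamma$. Since $\gamma<0$, these norms dominate the unweighted ones, and $C^0_\gamma$ embeds continuously in $L^2$.

**Interior estimates.** We use Schauder theory in the following form ([DN], [Mo, Chapter 6]).

> Let $B\Subset B'$ be balls and $r\in\{\frac12,\frac32,\dots\}$. Let $A$ be a linear elliptic system of order $m$ on $B'$ with $C^r$ coefficients. Suppose that $u\in L^2(B')$ and $Au\in C^r(B')$, and that either $u\in C^{m+1/2}$ or the coefficients are smooth. Then $u\in C^{m+r}(B)$ and
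> $$\|u\|_{C^{m+r}(B)}\le c\bigl(\|Au\|_{C^r(B')}+\|u\|_{L^2(B')}\bigr).$$
> The constant depends on $A$ only through its ellipticity constant and a $C^r$ bound on its coefficients.

A self-dual form $\zeta$ satisfies $d^*\zeta=-{*d\zeta}$. Taking $A=d+d^*$, we get for self-dual $\zeta\in L^2$ and these values of $r$
$$\|\zeta\|_{C^{r+1}(B_i)}\le c\bigl(\|d\zeta\|_{C^r(B_i')}+\|\zeta\|_{L^2(B_i')}\bigr).\tag{1}$$

**The moduli space.** A submanifold $C^1$-close to $C$ is the image of $\Theta\circ\zeta$ for a unique small section $\zeta$ of $\Lambda^+$. Its end is given by the normal field $v+\zeta$. Since $\beta\le\gamma$, it is asymptotic to the same cylinder with rate $\gamma$ exactly when $\zeta\in C^\infty_\gamma$. It is coassociative exactly when $Q(\zeta):=(\Theta\circ\zeta)^*\varphi$ vanishes. Thus, for a small $\varepsilon>0$,
$$\mathcal M^\gamma_C=\{\zeta\in C^\infty_\gamma(\Lambda^+):\ \|\zeta\|_1<\varepsilon,\ Q(\zeta)=0\}.\tag{2}$$

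We work in the Banach spaces
$$\mathcal X=C^{5/2}_\gamma(\Lambda^+),\qquad \mathcal Y=\{\eta\in C^{3/2}_\gamma(\Lambda^2):d\eta\in C^{3/2}_\gamma\},$$
where $\|\eta\|_{\mathcal Y}=\|\eta\|_{3/2}+\|d\eta\|_{3/2}$.

## 3. Closed square-integrable 2-forms

**Lemma 2.** *Let $\sigma\in L^2$ be a closed $C^1$ 2-form on $C$, and let $b_s=\sigma|_{L_s}$. On the end, $\sigma=da$ for a $C^1$ form $a$, which is smooth if $\sigma$ is. For $s\ge0$,*
$$h(s):=\int_{L_s}a\wedge da=\int_{t>s}\sigma\wedge\sigma,\qquad h(s)\le\lambda^{-1}\|b_s\|_{L^2(L)}^2.\tag{3}$$

*Proof.* Write $\sigma=b_t+dt\wedge e_t$ on the end. Then $d_Lb_t=0$ and $\partial_tb_t=d_Le_t$, so the harmonic part of $b_t$ is independent of $t$. It vanishes, because $\int_0^\infty\|b_t\|^2_{L^2(L)}\,dt<\infty$. Hence $b_0=d_La_0$ with $a_0=d_L^*\Delta_L^{-1}b_0$. The form $a=a_0+\int_0^te_\tau\,d\tau$ has the stated regularity and satisfies $da=\sigma$.

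On $L$, the operator $*d$ is symmetric and kills closed 1-forms. On coexact 1-forms its square is the Laplacian. So the coexact forms have an orthonormal basis of eigenforms of $*d$, with eigenvalues $\mu_n$ bounded away from zero. If $x_n$ are the coefficients of the coexact part of $a|_{L_s}$, then
$$h(s)=\sum\mu_nx_n^2,\qquad \|b_s\|^2_{L^2(L)}=\sum\mu_n^2x_n^2 .$$
This gives the inequality in (3). It also gives $|h(s)|\le c\|b_s\|^2_{L^2(L)}$, so $h$ is integrable.

By Stokes' theorem, with the orientation $\mathrm{vol}_L\wedge dt$,
$$\int_{s<t<s'}\sigma\wedge\sigma=h(s)-h(s').$$
Let $s'\to\infty$ along a sequence on which $h(s')\to0$. ∎

**Lemma 3.** *If moreover $\sigma^-\in C^0_\gamma$, then*
$$\|\sigma\|_{L^2(B_i')}\le c\,e^{\gamma t_i}K,\qquad\text{where } K=\|\sigma\|_{L^2}+\|\sigma^-\|_0 .$$

*Proof.* Write the volume measure of the end as $dm_t\,dt$, and put $p_\pm(s)=\int_{L_s}|\sigma^\pm|^2\,dm_s$. Then $p_-(s)\le cK^2e^{2\gamma s}$. Since $\sigma\wedge\sigma=(|\sigma^+|^2-|\sigma^-|^2)\,\mathrm{vol}$, the identity in (3) gives $h'=p_--p_+$.

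Fix $\kappa$ with $-\gamma<\kappa<\lambda$. Restricting a self-dual or anti-self-dual form to a hyperplane halves its squared norm. As the metric converges to the product metric, the inequality in (3) gives
$$2\kappa h\le\frac{\kappa}{\lambda}\,(1+o(1))\bigl(\sqrt{p_+}+\sqrt{p_-}\bigr)^2\le p_++c\,p_-$$
for $s\ge s_0$, where $s_0$ does not depend on $\sigma$. Therefore
$$h'+2\kappa h\le cK^2e^{2\gamma s}\qquad(s\ge s_0).$$

Multiply by $e^{2\kappa s}$ and integrate from $s_0$. Since $h(s_0)\le K^2$ and $\kappa+\gamma>0$, we get $h(s)\le cK^2e^{2\gamma s}$. Hence
$$\int_{t>s}|\sigma|^2=h(s)+2\int_s^\infty p_-\le cK^2e^{2\gamma s}\qquad(s\ge s_0).$$
This proves the claim for all but finitely many $i$. For the others, use $\|\sigma\|_{L^2}\le K$. ∎

In the Hilbert space $L^2(\Lambda^2)$, let $Z$ be the subspace of weakly closed forms. Let $E\subset Z$ be the closure of the set of forms $du$, with $u$ smooth and compactly supported. By definition, $\sigma\in Z$ means that $\int\sigma\wedge du=0$ for all such $u$. Thus
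$$Z=(*E)^\perp,\qquad E^\perp=*Z .$$
Let $\mathcal H^\pm=Z\cap L^2(\Lambda^\pm)$. These forms are killed by $d+d^*$, so they are smooth.

Let $P$ be the orthogonal projection onto $*E$, and define
$$T\eta=P\eta+*P\eta .$$
Then $T\eta$ is self-dual and $\|T\eta\|_{L^2}\le2\|\eta\|_{L^2}$. Since $\eta-P\eta\in Z$ and $*P\eta\in E\subset Z$, we have
$$dT\eta=d\eta .\tag{4}$$

**Proposition 4.** *The operator $T$ is bounded from $\mathcal Y$ to $\mathcal X$, and $\{\zeta\in\mathcal X:d\zeta=0\}=\mathcal H^+$.*

*Proof.* Let $\eta\in\mathcal Y$. By (1) and (4), $T\eta$ is locally $C^{5/2}$. So $\sigma=T\eta-\eta$ is a closed $C^1$ form, with $\|\sigma\|_{L^2}\le c\|\eta\|_0$ and $\sigma^-=-\eta^-$. Lemma 3 gives
$$\|T\eta\|_{L^2(B_i')}\le c\,e^{\gamma t_i}\|\eta\|_0 .$$
Now (1) gives $\|T\eta\|_{5/2}\le c\|\eta\|_{\mathcal Y}$.

If $\zeta\in\mathcal H^+$, then Lemma 3 with $\sigma=\zeta$, followed by (1), gives $\zeta\in\mathcal X$. The reverse inclusion holds because $\mathcal X\subset L^2$. ∎

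**Proposition 5.** $\dim\mathcal H^+=\dim V_+$.

*Proof.* Let $\sigma\in\mathcal H^+\oplus\mathcal H^-$, and take $a$ from Lemma 2. Choose a cutoff $\chi(t)$ equal to $1$ near $t=0$ and to $0$ for $t\ge1$. Define $\psi$ to be $d(\chi a)$ on the end and $\sigma$ elsewhere. Then $\psi$ is closed and compactly supported, and $\sigma-\psi=d((1-\chi)a)$. So $[\sigma]=[\psi]\in V$.

By Stokes' theorem and (3), $\int_{t>0}\psi\wedge\psi=h(0)=\int_{t>0}\sigma\wedge\sigma$. Therefore
$$q([\sigma])=\int_C\sigma\wedge\sigma=\|\sigma^+\|_{L^2}^2-\|\sigma^-\|^2_{L^2}.$$
So $\mathcal H^+$ and $\mathcal H^-$ inject into $V$, with $q$-orthogonal images that are respectively positive and negative definite. By Sylvester's law of inertia, it remains to show that these images span $V$.

Let $\psi$ be any smooth, closed, compactly supported 2-form. Write $\psi=\sigma+e$ with $\sigma\in E^\perp=*Z$ and $e\in E$. Also $\sigma=\psi-e\in Z$, so $\sigma^\pm\in\mathcal H^\pm$. In particular $e$ is smooth and closed.

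As $e$ is an $L^2$ limit of forms $du$, we have $\int e\wedge\psi'=0$ for every closed compactly supported $\psi'$. By Poincaré duality $e$ is exact. Hence $[\psi]=[\sigma^+]+[\sigma^-]$. ∎

## 4. Making the equation linear

Let $U_\varepsilon=\{\zeta\in\mathcal X:\|\zeta\|_1<\varepsilon\}$, an open subset of $\mathcal X$. The constants below remain valid when $\varepsilon$ is decreased.

**Lemma 6.** *For small $\varepsilon$ there is a smooth map $N:U_\varepsilon\to\mathcal Y$, with $N(0)=0$ and $DN(0)=0$, such that*
$$Q(\zeta)=d\zeta+d(N(\zeta)),\qquad \|d(N(\zeta))\|_{1/2}\le c\,\|\zeta\|_1\|\zeta\|_{3/2}.\tag{5}$$

*Proof.* Let $f_\tau=\Theta\circ(\tau\zeta)$, and define a 2-form on $C$ by
$$F(\zeta)=\int_0^1\varphi\bigl(\partial_\tau f_\tau,\ df_\tau(\cdot),\ df_\tau(\cdot)\bigr)\,d\tau .$$
Since $d\varphi=0$ and $f_0^*\varphi=0$, Cartan's homotopy formula gives $d(F(\zeta))=Q(\zeta)$. Put $N(\zeta)=F(\zeta)-\zeta$.

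Let $j=(\zeta,\partial\zeta)$ in our charts. Both $N(\zeta)$ and $d(N(\zeta))=Q(\zeta)-d\zeta$ are pointwise functions of $(x,j)$. In particular, neither involves second derivatives of $\zeta$. For small $|j|$ these functions are bounded with all derivatives, uniformly in $i$.

The form $F(s\zeta)$ is the integral above taken over $[0,s]$. At $\tau=0$ the integrand is $\zeta$, by our identification of $\nu$ with $\Lambda^+$. So for smooth $\zeta$, both $N(s\zeta)$ and its exterior derivative are locally $O(s^2)$. By Taylor's formula, each of $N(\zeta)$ and $d(N(\zeta))$ therefore has the form
$$n(x,j)(j,j),\tag{6}$$
where $n$ takes values in bilinear maps and is uniformly bounded with all derivatives.

The unweighted space $C^{3/2}$ is a Banach algebra, so Taylor's formula shows that $j\mapsto n(\cdot,j)$ is smooth in that norm. Multiplication $C^{3/2}\times C^{3/2}_\gamma\to C^{3/2}_\gamma$ is bounded. Hence (6) shows that $N$ is smooth into $\mathcal Y$ and vanishes to second order at $0$. The product rule for Hölder seminorms, applied to (6), gives the estimate in (5). ∎

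**Lemma 7.** *For small $\varepsilon$, every $\zeta\in U_\varepsilon$ with $Q(\zeta)=0$ lies in $C^\infty_\gamma$ and satisfies $\|\zeta\|_r\le c_r\|\zeta\|_0$ for all $r$.*

*Proof.* By (1) and (5), $\|\zeta\|_{3/2}\le c\varepsilon\|\zeta\|_{3/2}+c\|\zeta\|_0$. For small $\varepsilon$ this gives $\|\zeta\|_{3/2}\le c\|\zeta\|_0$.

For self-dual $\zeta$, the form $2(d^*d\zeta)^+$ is the Hodge Laplacian of $\zeta$. So by (5) and (6), the equation $(d^*Q(\zeta))^+=0$ reads in our charts
$$A^{kl}(x,j)\,\partial_k\partial_l\zeta=f(x,j),\qquad A^{kl}(x,0)=g^{kl}\,\mathrm{Id},\quad f(x,0)=0 .$$
Here $A^{kl}$ and $f$ are uniformly bounded with all derivatives. For small $\varepsilon$ the system is uniformly elliptic.

Suppose that $\|\zeta\|_{r+1}\le c\|\zeta\|_0$ for some $r\in\{\frac12,\frac32,\dots\}$. Then the coefficients $A^{kl}(\cdot,j)$ are uniformly bounded in $C^r(B_i')$, and
$$\|f(\cdot,j)\|_{C^r(B_i')}\le c\,e^{\gamma t_i}\|\zeta\|_0 .$$
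The Schauder estimate gives $\|\zeta\|_{r+2}\le c\|\zeta\|_0$. The lemma follows by induction, starting from $r=\frac12$. ∎

**Proof of Theorem 1.** Define
$$G:U_\varepsilon\to\mathcal X,\qquad G(\zeta)=\zeta+TN(\zeta).$$
By Proposition 4 and Lemma 6, $G$ is smooth, $G(0)=0$ and $DG(0)=\mathrm{Id}$. By the inverse function theorem, $G$ maps an open neighbourhood $W$ of $0$ diffeomorphically onto an open subset of $\mathcal X$.

By (4) and (5), $d(G(\zeta))=Q(\zeta)$. So by Proposition 4,
$$Q(\zeta)=0\iff G(\zeta)\in\mathcal H^+ .$$

By (2) and Lemma 7, $\mathcal M^\gamma_C$ is the zero set of $Q$ in $U_\varepsilon$, and its elements satisfy $\|\zeta\|_{5/2}\le c\varepsilon$. Keeping $W$ fixed, decrease $\varepsilon$ so that $\mathcal M^\gamma_C\subset W$. Then $G$ is a diffeomorphism from $W\cap U_\varepsilon$ onto an open set $W'\subset\mathcal X$, and it carries $\mathcal M_C^\gamma$ onto $W'\cap\mathcal H^+$.

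Thus $\mathcal M^\gamma_C$ is a smooth submanifold of $\mathcal X$, diffeomorphic to an open neighbourhood of $0$ in $\mathcal H^+$. By Proposition 5 its dimension is $\dim V_+$.

Finally, $\mathcal M_C^\gamma$ is bounded in every $C^k_\gamma$ by Lemma 7. Apply the interpolation inequality $\|u\|_k^2\le c_k\|u\|_0\|u\|_{2k}$ to differences of its elements. It shows that $\mathcal X$ and all the spaces $C^k_\gamma$ induce the same topology on $\mathcal M_C^\gamma$. ∎
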